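# Bipartite hypotraceable graphs from a 12-cycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jooken recently answered a 1978 question of Grötschel by constructing bipartite hypotraceable graphs of every even order $n\ge 200$. We give a simpler, self-contained proof that works for every even $n\ge144$. Non-traceability follows from one lemma about a 12-cycle, applied twice. We also recover Jooken's results on sizes, on the number of examples and on induced subgraphs.

## 1. Introduction

A graph $G$ with at least three vertices is *hypotraceable* if it has no Hamiltonian path but $G-z$ has one for every vertex $z$. Grötschel asked whether such a graph can be bipartite [1, Problem 4.56]. Its order must then be even.

Jooken [5] constructed examples of every even order $n\ge200$. He also proved that:

- for $n\ge 202$, every size from $3n/2+10$ to $(n-200)^2/4+312$ occurs;
- there are at least $2^{(1/4+o(1))n^2}$ nonisomorphic examples;
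- every bipartite graph on $s$ vertices is an induced subgraph of an example of order $2s+202$.

He describes an example of order 150 without proof. I know of no other existence proof and no smaller example. We prove the following.

**Theorem.** *Let $n\ge144$ be even.*

1. *There is a bipartite hypotraceable graph of order $n$ with twelve vertices of degree four and all others of degree three.*
2. *If $n\ge146$, there are bipartite hypotraceable graphs of order $n$ and of every size from $3n/2+6$ to $(n-144)^2/4+224$. In particular, the maximum size is $(1/4+o(1))n^2$.*
3. *There are at least $2^{(1/4+o(1))n^2}$ nonisomorphic bipartite hypotraceable graphs of order $n$.*
4. *If $s\ge1$ and $n\ge 2s+146$, every bipartite graph on $s$ vertices is an induced subgraph of one of them.*

**What is new.** Jooken's proof quotes a property of an 18-vertex graph from Ellingham and Horton [3] and lists thirteen explicit paths. It analyses the path covers of two successive gadgets, assembles five gadgets along an oriented Petersen graph, and ends with a colouring argument.

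Our graph has three parts, each of which would have to contain an end of any Hamiltonian path. A single lemma proves both this fact and the Ellingham–Horton property, so no outside result is needed. By symmetry, five explicit paths in the 18-vertex graph suffice. The appendix, which is not needed for the Theorem, gives a short proof that Jooken's own graphs are hypotraceable.

**What is borrowed.** The choice of the 18-vertex graph, conditions (F1) and (F2) below, some of the explicit paths, and the ladder argument in Section 5 come from [5]. Georges [4] and Kelmans [6] built a non-Hamiltonian bipartite graph from two copies of the 18-vertex graph, and our parts are close relatives of it. Excluding a Hamiltonian path by using three parts is folklore; see [2, Section 3].

## 2. The square lemma

All graphs are properly coloured black and white, and a path may be a single vertex. A *pair* consists of one black and one white vertex. To *join* two disjoint pairs is to add the two black–white edges between them.

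A *link* is a graph with equally many black and white vertices and two specified pairs, called its *ports*. The ports may coincide; in particular, $K_2$ is a link. A *crossing* of a link is a spanning subgraph consisting of two disjoint paths, each running from one port to the other. The only crossing of $K_2$ is the edgeless one.

Given disjoint links $H$ and $H'$, define $Z(H,H')$ as follows. Take a new cycle $0,1,\dots,11$ with the even vertices black.

- Join one port of $H$ to $\{1,2\}$ and the other to $\{7,8\}$.
- Join one port of $H'$ to $\{4,5\}$ and the other to $\{10,11\}$.

We picture the cycle as a square with *corners* $0,3,6,9$.

```
    0 --- 1 --- 2 --- 3
    |                 |
   11                 4      H  is attached at the top and bottom,
    |                 |      H' is attached at the left and right.
   10                 5
    |                 |
    9 --- 8 --- 7 --- 6
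```

The eight *symmetries of the square* are the maps $i\mapsto\pm i+3k \pmod{12}$.

**Lemma 1.** *Let $Z=Z(H,H')$ be an induced subgraph of $G$. Suppose that each corner has exactly one neighbour outside $Z$, and the other vertices of $Z$ have none. Let $Q$ be a Hamiltonian cycle of $G$, or a Hamiltonian path with no end in $Z$. Then the restriction of $Q$ to $H$ or to $H'$ is a crossing.*

*Proof.* Suppose not, and let $Y=V(H)\cup\{1,2,7,8\}$. Exactly four edges leave $Y$, one from each of $1,2,7,8$ to the adjacent corner. So $Q[Y]$ consists of one or two paths, with distinct ends among $1,2,7,8$.

If there are two paths, they run from $1$ to $2$ and from $7$ to $8$. Otherwise, deleting their ends would leave a crossing of $H$.

If there is one path, its ends have different colours, because $|Y|$ is even. They are not $1$ and $2$: the vertices $7$ and $8$, which have degree two in $G[Y]$, would then be consecutive inner vertices, and deleting $1,2,7,8$ would again leave a crossing. Likewise the ends are not $7$ and $8$. So the path runs from $1$ to $8$ or from $2$ to $7$.

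Extend these paths along $Q$ to the corners, and name each after the side of the square whose corners it connects. Apply the same reasoning to $Y'=V(H')\cup\{4,5,10,11\}$. Then

- $Y$ supplies both top and bottom, or exactly one of left and right;
- $Y'$ supplies both left and right, or exactly one of top and bottom.

If one of them supplies two sides, the other repeats one of those sides or completes the square. Then $Q$ contains a cycle inside $Z$, which is impossible.

So each supplies one side, and these two sides miss a corner. That corner has degree at most one in $Q$, a contradiction. ∎

## 3. A good link

A link $H$ is *flexible* if:

- **(F1)** each vertex of either port starts a Hamiltonian path of $H$ that ends in the other port;
- **(F2)** for every vertex $z$, the graph $H-z$ has a Hamiltonian path from one port to the other.

Counting colours shows that the ends in (F1) have different colours, and that both ends in (F2) have the colour opposite to that of $z$.

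A *detour* is a Hamiltonian path between the two vertices of one port. A link is *good* if it is flexible, has a detour, and has no crossing.

Let $B^+$ consist of the cycle $0,1,\dots,11$, six vertices $w_0,\dots,w_5$ with $w_j$ adjacent to $j$ and $j+6$, and the edges $w_1w_2$, $w_4w_5$ and $w_0w_3$. This is the 18-vertex graph of [3]. Let
$$B=B^+-w_1w_2,\qquad\text{with ports }\{w_1,w_2\}\text{ and }\{w_4,w_5\}.$$

**Lemma 2.** *The link $B$ is good.*

*Proof.* A crossing of $B$, together with $w_1w_2$ and $w_4w_5$, would be a Hamiltonian cycle of $B^+$ through both of these edges. But $B^+-\{w_0,w_3\}$ is $Z(K_2,K_2)$, with these two edges as its links. This contradicts Lemma 1.

A detour is
$$w_1,1,2,3,4,w_4,10,9,w_3,w_0,0,11,w_5,5,6,7,8,w_2.$$

For (F2), let the symmetries of the square also act on the subscripts modulo 6. They are then automorphisms of $B^+$ that preserve or exchange the ports. They have four vertex orbits, and the table gives a path for one vertex from each.

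| $z$ | Hamiltonian path of $B-z$ |
|---|---|
| $w_5$ | $w_2,2,1,w_1,7,8,9,w_3,3,4,5,6,w_0,0,11,10,w_4$ |
| $2$ | $w_2,8,7,w_1,1,0,w_0,6,5,w_5,11,10,9,w_3,3,4,w_4$ |
| $0$ | $w_2,8,7,w_1,1,2,3,4,5,6,w_0,w_3,9,10,11,w_5,w_4$ |
| $w_3$ | $w_2,8,9,10,11,0,w_0,6,7,w_1,1,2,3,4,5,w_5,w_4$ |

The images of these paths can be chosen to avoid the deleted edge $w_1w_2$. Indeed, the first two paths use neither $w_1w_2$ nor $w_4w_5$. For the last two, the port-preserving maps $i\mapsto i+6,\ 3-i,\ 9-i$ already reach the rest of the orbit.

Finally, for $z\in\{w_4,w_5\}$, extend the path in $B-z$ by the edge $w_4w_5$. This gives the two paths required by (F1). ∎

## 4. Three squares

**Lemma 3.** *Let $H,H'$ be good links and let $Z=Z(H,H')$. For every vertex $z$, the graph $Z-z$ has a Hamiltonian path between two opposite corners. Moreover, every corner is an end of a Hamiltonian path of $Z$.*

*Proof.* Relabelling by a symmetry of the square preserves the hypotheses, possibly exchanging the two links or the two colours. So we may assume that $z=0$, or $z=2$, or $z$ is a black vertex of $H$. Use the following paths, where brackets denote paths given by (F1) or (F2):
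$$
\begin{array}{ll}
z=0: & 3,2,1,[H],8,7,6,5,4,[H'],11,10,9;\\[2pt]
z=2: & 3,4,5,6,7,8,[H],1,0,11,10,9;\\[2pt]
z\in V(H): & 3,4,5,6,7,8,[H-z],2,1,0,11,10,9.
\end{array}
$$
The last two paths miss $H'$, but they contain both edges $\{4,5\}$ and $\{10,11\}$. Reroute the appropriate one of these edges through a detour of $H'$.

Putting $2$ in front of the resulting path for $z=2$ gives a Hamiltonian path of $Z$ ending at $9$. Relabelling gives one for every corner. ∎

**Proposition 4.** *Let $Z_1,Z_2,Z_3$ be disjoint graphs as in Lemma 3. For each $t$ modulo 3, join the pair $\{0,3\}$ of $Z_t$ to the pair $\{6,9\}$ of $Z_{t+1}$. The resulting bipartite graph $G$ is hypotraceable.*

*Proof.* A Hamiltonian path of $G$ would have no end in some $Z_t$. Since good links have no crossings, this contradicts Lemma 1.

Now let $z\in V(Z_t)$, and take a Hamiltonian path of $Z_t-z$ between opposite corners. One end is adjacent to a corner of $Z_{t+1}$ and the other to a corner of $Z_{t-1}$. By Lemma 3, the path extends through all of $Z_{t+1}$ at one end and through all of $Z_{t-1}$ at the other. ∎

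Taking all six links to be $B$ gives a bipartite hypotraceable graph of order $3(12+2\cdot18)=144$.

## 5. Proof of the Theorem

To *concatenate* two links, join a port of one to a port of the other, and keep the two remaining ports. A concatenation of flexible links is flexible: traverse the two links in turn, using (F2) in a link that contains the deleted vertex and (F1) otherwise.

For $r\ge1$, let the ladder $L_r$ be the concatenation of $r$ copies $x_1y_1,\dots,x_ry_r$ of $K_2$. Thus $x_iy_j$ is an edge exactly when $|i-j|\le1$. The ladder is flexible, and its two rails form a crossing. Both properties persist in every graph $S$ with $L_r\subseteq S\subseteq K_{r,r}$.

Concatenate such an $S$ with $B$ at the port $\{w_1,w_2\}$. The resulting link is good:

- It is flexible, because $S$ and $B$ are.
- The two rails extend the detour of $B$ to a detour of the new link.
- In a crossing, each path would use exactly one of the two edges between $S$ and $B$. The restriction to $B$ would then be a crossing, contrary to Lemma 2.

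Use this link and five copies of $B$ in Proposition 4. We obtain a bipartite hypotraceable graph of order $n=144+2r$ that contains $S$ as an induced subgraph.

**Part 1.** Take $S=L_r$, or the graph of Section 4 if $n=144$. The twelve copies of $w_4$ and $w_5$ have degree four, and all other vertices have degree three. (For $r\ge6$, adding the edges $x_iy_{i+2}$ with $1\le i\le4$ gives exactly twenty vertices of degree four, as in [5].)

**Part 2.** With $S=L_r$ there are $3n/2+6=3r+222$ edges. We may add any subset of the $(r-1)(r-2)$ remaining edges of $K_{r,r}$, which gives every size up to $r^2+224$. No bipartite graph of order $n$ has more than $n^2/4$ edges.

**Part 3.** These subsets give distinct labelled graphs. Hence there are at least $2^{(r-1)(r-2)}/n!=2^{(1/4+o(1))n^2}$ isomorphism classes.

**Part 4.** Suppose the given graph has colour classes of sizes $\alpha$ and $s-\alpha$. Since $r\ge s+1$, the vertices $x_1,\dots,x_\alpha,y_{\alpha+2},\dots,y_{s+1}$ exist, and they are independent in $L_r$. Form $S$ by adding the edges of the given graph on these vertices. ∎

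## Appendix. Jooken's graphs

The graphs of [5, Theorem 6] can be described as follows. For $i\in\mathbb Z_5$, the *block* $X_i$ is the concatenation of $B,K_2,S_i,K_2,B$, where $S_i$ is flexible or omitted. Its ports $\{c_i,d_i\}$ and $\{c_i',d_i'\}$ are the two copies of $\{w_4,w_5\}$, with $c_i,c_i'$ black. The blocks are connected by the edges $c_id_{i+1}$ and $c_i'd_{i+3}'$, so the graph is bipartite. The vertices $c_i,d_i'$ lead *forward* to $X_{i+1},X_{i+2}$, and $d_i,c_i'$ lead *backward* to $X_{i-1},X_{i-2}$.

Suppose a Hamiltonian path $Q$ has no end in $X_i$. If $Q$ uses both outer edges at one port, then, since $B$ has no crossing, it connects the two vertices of that port within their copy of $B$. The rest of $X_i$ must be entered and left at the other port, where the same thing happens, so the middle of $X_i$ is missed. Hence $Q$ uses one outer edge at each port, at vertices of different colours. Both edges therefore lead forward, or both lead backward.

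Any two blocks are connected by one edge, which is forward for one block and backward for the other. So any two blocks containing no end of $Q$ have opposite directions. There are at least three such blocks, a contradiction.

Finally, delete a vertex $z$, say from $X_0$. All blocks are flexible, so we can traverse them in the order $X_1,X_0-z,X_3,X_4,X_2$ if $z$ is white, and $X_4,X_0-z,X_2,X_1,X_3$ if $z$ is black. Thus these graphs are hypotraceable. ∎
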